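\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\allowdisplaybreaks[2]
\title[Chern's conjecture in low dimensions]{The second gap in Chern's conjecture\\ in dimensions four to nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X:M^n\to\mathbb S^{n+1}(1)$ be a complete minimal hypersurface whose second fundamental form has constant squared norm $S>n$. For closed $M$, Chern's conjecture predicts $S\ge 2n$. Cheng, Li, Wei and Yin proved $S>\frac32n$, and Li, Xu, Xu and Zhao raised this to $S>\frac85n$. We prove $S>\frac95n$ for $n=4$ and $S>\frac32n+1$ for $5\le n\le9$. These bounds exceed $\frac85n$ in each of the six dimensions. In dimension four, the first open case, they remove half of the remaining interval.
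\end{abstract}
\maketitle

\section{Introduction}

Let $X:M^n\to\mathbb S^{n+1}(1)$ be a connected immersed minimal hypersurface with second fundamental form $h$, which we identify with the shape operator. Put
\[
S=|h|^2,\qquad f_k=\tr(h^k).
\]
The scalar curvature equals $n(n-1)-S$. For closed $M$ with $S\le n$, Simons \cite{s} showed that $S\equiv0$ or $S\equiv n$. By Chern--do Carmo--Kobayashi \cite{cdk} and Lawson \cite{l}, the value $n$ occurs only for the Clifford hypersurfaces. The next value is the subject of the following conjecture.

\medskip
\noindent\textbf{Chern's conjecture (second gap).}
A closed minimal hypersurface of $\mathbb S^{n+1}(1)$ with constant $S>n$ satisfies $S\ge2n$.
\medskip

Peng and Terng \cite{pt} proved this for $n=3$ and found a positive gap in every dimension. For $n\ge4$ the lower bound was raised to $\frac43n$ by Yang--Cheng \cite{yc}, to $\frac{10}7n$ by Suh--Yang \cite{sy}, and to $\frac{85}{59}n$ by Chen \cite{c}. Assuming only completeness, Cheng--Li--Wei--Yin \cite{clwy} obtained $S>\frac32n$. The best bound known to us is due to Li--Xu--Xu--Zhao \cite[Theorem 1.1]{lxxz}: a complete minimal hypersurface of dimension $n\ge4$ with constant $S>n$ has $S>\frac85n$. When $M$ is closed and $f_3$ is also constant, the conjecture was proved by Guan \cite{g} and by Ge--Tan--Yan--Zhang \cite{gtyz}; see \cite{hxz} for a classification in dimension four.

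Our result makes no assumption on $f_3$.

\begin{theorem}\label{thm:main}
Let $X:M^n\to\mathbb S^{n+1}(1)$ be a complete minimal hypersurface with constant scalar curvature and $S>n$.
\begin{enumerate}
\item If $n=4$, then $S>\frac95n=\frac{36}5$.
\item If $5\le n\le9$, then $S>\frac32n+1$.
\end{enumerate}
\end{theorem}

The lower bounds for $S$ compare as follows.
\[
\begin{array}{l|cccccc}
n&4&5&6&7&8&9\\ \hline
\text{Cheng--Li--Wei--Yin}&6&7.5&9&10.5&12&13.5\\
\text{Li--Xu--Xu--Zhao}&6.4&8&9.6&11.2&12.8&14.4\\
\text{Theorem \ref{thm:main}}&7.2&8.5&10&11.5&13&14.5\\
\text{conjectured}&8&10&12&14&16&18
\end{array}
\]
Since $\frac85n\ge\frac32n+1$ for $n\ge10$, Theorem \ref{thm:main} and the theorem of \cite{lxxz} together give a statement for all dimensions.

\begin{corollary}
Every complete minimal hypersurface of dimension $n\ge4$ in the unit sphere with constant $S>n$ satisfies $S>\frac32n+1$.
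\end{corollary}

We do not reach the conjectured value $2n$ in any dimension, and for $n\ge10$ we add nothing to \cite{lxxz}. The proof of Theorem \ref{thm:main} does not use any earlier gap theorem.

We follow the scheme of Yang--Cheng \cite{yc} and \cite{clwy}: apply the maximum principle to a function of $f_3$ and $f_4$, and bound the symmetric part of $\nabla^2h$ from below by comparison with explicit tensors. The use of the vanishing gradient of this function comes from \cite{clwy}. The term $f_3^4$ in the function, and the reduction to the largest admissible $S$, come from \cite{lxxz}.

The gain has two sources. First, we exploit the whole trace of the comparison tensor, and not only its component along $h$. This was done for constant $f_3$ in \cite{g,gtyz}. When $f_3$ varies, the trace produces a term containing $\nabla f_4$, which the maximum principle allows us to eliminate. Second, we use dimension-dependent bounds for the one spectral term of degree six that occurs, including an exact formula for $n=4$. The first gain is of order $1/n$, which is why our result is confined to low dimensions.

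Section 2 contains the notation and the algebraic lemmas, Section 3 the main inequality, and Section 4 the proof of Theorem \ref{thm:main}.

\section{Notation and lemmas}

Assume that $n\ge4$ and that $S>n$ is constant, and put
\[
t=\frac{S-n}{S}\in(0,1).
\]
We multiply the metric $g$ by $S$. From now on all quantities refer to the rescaled metric. Thus the ambient curvature is $(1-t)/n$, and in a principal frame
\[
h_{ij}=\lambda_i\delta_{ij},\qquad \sum_i\lambda_i=0,\qquad\sum_i\lambda_i^2=1.
\]
Define
\[
a=h^2-f_3h-\frac1ng,\qquad x=f_3^2,\qquad f=|a|^2=f_4-x-\frac1n .
\]
The eigenvalues $a_i$ of $a$ satisfy $\sum a_i=\sum\lambda_ia_i=0$ and $\sum\lambda_i^2a_i=f$. We write $|ha|^2=\sum\lambda_i^2a_i^2$.

Let $h_{ijk}$ be the components of the symmetric tensor $\nabla h$, and let $u$ be the full symmetrization of $\nabla^2h$. Set
\begin{gather*}
A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad
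B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2,\qquad
C=\sum_{i,j,k}\lambda_ih_{ijk}^2,\\
D_l=\sum_i\lambda_i^2h_{iil}=\frac13\nabla_lf_3,\qquad
z_l=1+\frac{2n}{n+2}\lambda_l^2 .
\end{gather*}
The following are the standard identities of \cite{s,pt,yc} in our normalization. They are all recorded in \cite[Sections 2 and 3]{clwy}.
\begin{gather}
\sum_ih_{iil}=\sum_i\lambda_ih_{iil}=0,\qquad \sum_{i,j,k}h_{ijk}^2=t,\label{eq:first}\\
\frac13\Delta f_3=2C-tf_3,\qquad \frac14\Delta f_4=2A+B-tf_4,\label{eq:lap}\\
|u|^2=3\Bigl(A-2B-\frac tn\Bigr)-\frac32f-t(1-2t)+\frac{3t^2}{2n},\label{eq:unorm}\\
\sum_iu_{iikl}=-\frac t2h_{kl},\qquad
\sum_{i,j,k}h_{ijk}u_{ijkl}=-\frac32\lambda_lD_l,\label{eq:utr}\\
\sum_i\lambda_iu_{iikk}=-\sum_{i,j}h_{ijk}^2+\frac12\Bigl(a_k+\frac tn\Bigr).\label{eq:uh}
\end{gather}
We also use the inequality of \cite[Lemma 2.1]{clwy},
\begin{equation}\label{eq:region}
2f+\frac{n-1}{n-2}\,x\le1-\frac2n .
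\end{equation}
In particular, $x\le\frac{(n-2)^2}{n(n-1)}$.

\begin{lemma}\label{lem:ha}
We have
\[
|ha|^2\le\frac f2\qquad\text{and}\qquad |ha|^2\le f\Bigl(1-\frac2n-x-f\Bigr).
\]
If $n=4$, then $|ha|^2=\frac f4-x\bigl(\frac7{12}-f_4\bigr)\le\frac f4$.
\end{lemma}

\begin{proof}
The first bound follows from $\sum_{i\ne j}(\lambda_ia_j+\lambda_ja_i)^2=2f-4|ha|^2$.

For the second we may assume $f>0$. The vectors $(1,\dots,1)/\sqrt n$, $(\lambda_i)$ and $(a_i)/\sqrt f$ are orthonormal in $\mathbb R^n$. Apply to them the matrix $\operatorname{diag}(\lambda_i)$, whose Hilbert--Schmidt norm is $1$. This gives
\[
\frac1n+f_4+\frac{|ha|^2}f\le1,
\]
which is the claim.

If $n=4$, Newton's identities give $f_5=\frac56f_3$ and $f_6=\frac34f_4+\frac x3-\frac18$. Hence
\[
|ha|^2=f_6-2f_3f_5+\Bigl(x-\frac12\Bigr)f_4+\frac x2+\frac1{16}
=\frac f4-x\Bigl(\frac7{12}-f_4\Bigr).
\]
By \eqref{eq:region}, $f_4=f+x+\frac14\le\frac12+\frac x4\le\frac7{12}$.
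\end{proof}

The next estimates are contained in \cite[Lemmas 2.2 and 2.3]{clwy}. We prove the versions that we need, which require no condition on the point.

\begin{lemma}\label{lem:T}
At every point and for every tangent vector $v$,
\begin{gather}
A+2B\ge\frac{3C^2}t+4\sum_l\frac{D_l^2}{z_l},\label{eq:W}\\
\frac{n+2}n\sum_lz_lD_l^2\le tf,\label{eq:mass}\\
|\nabla_vh|^2\le\frac n{n+2}\,t\,|v|^2.\label{eq:op}
\end{gather}
\end{lemma}

\begin{proof}
Let $W_{ijk}=(\lambda_i+\lambda_j+\lambda_k-3C/t)h_{ijk}$, so that $|W|^2=3(A+2B)-9C^2/t$. Fix $l$ and put $m=2\lambda_l/(n+2)$. By \eqref{eq:first}, $\sum_i(\lambda_i-m)W_{iil}=2D_l$. Moreover $\sum_i(\lambda_i-m)^2+2(\lambda_l-m)^2=z_l$. Cauchy's inequality therefore yields
\[
4D_l^2\le\frac{z_l}3\Bigl(W_{lll}^2+3\sum_{i\ne l}W_{iil}^2\Bigr).
\]
Dividing by $z_l$ and summing over $l$ proves \eqref{eq:W}.

The vector $\xi=(h_{iil})_i$ is orthogonal to $(1,\dots,1)$ and to $(\lambda_i)$. Hence
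\[
h_{lll}^2\le\Bigl(1-\frac1n-\lambda_l^2\Bigr)|\xi|^2,\qquad D_l^2=\Bigl(\sum_ia_i\xi_i\Bigr)^2\le f|\xi|^2 .
\]
It follows that
\[
f\Bigl(h_{lll}^2+3\sum_{i\ne l}h_{iil}^2\Bigr)\ge\frac{n+2}nz_lf|\xi|^2\ge\frac{n+2}nz_lD_l^2 .
\]
Summing over $l$ proves \eqref{eq:mass}.

For \eqref{eq:op}, let $|v|=1$ and take an orthonormal frame with $e_1=v$. Put
\[
P=h_{111}^2,\qquad Q=\sum_{k>1}h_{11k}^2,\qquad R=\sum_{j,k>1}h_{1jk}^2 .
\]
Then $|\nabla_vh|^2=P+2Q+R$ and $t\ge P+3Q+3R$. Since $\nabla_vh$ is trace-free, $P\le(n-1)R$. Thus
\[
nt-(n+2)|\nabla_vh|^2\ge-2P+(n-4)Q+2(n-1)R\ge0.\qedhere
\]
\end{proof}

Let $\Sym$ denote the average over all permutations of the indices. For a symmetric $4$-tensor $w$ put $(\tr w)_{kl}=\sum_iw_{iikl}$. For commuting symmetric $2$-tensors $b,b'$, expansion gives
\begin{equation}\label{eq:sym}
|\Sym(b\otimes b')|^2=\frac16\bigl(|b|^2|b'|^2+\langle b,b'\rangle^2+4|bb'|^2\bigr).
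\end{equation}

\begin{lemma}\label{lem:trace}
If $w$ is a symmetric $4$-tensor and $\tr w$ is trace-free, then $|w|^2\ge\frac6{n+4}|\tr w|^2$.
\end{lemma}

\begin{proof}
Let $b=\tr w$. Then $\langle w,\Sym(g\otimes b)\rangle=|b|^2$, and $|\Sym(g\otimes b)|^2=\frac{n+4}6|b|^2$ by \eqref{eq:sym}. Apply Cauchy's inequality.
\end{proof}

\section{Main estimates}

Let $M$ be complete. Fix constants $\kappa_0,\kappa_1$ with $\kappa_1\ge0$ and $\kappa_0-\kappa_1\ge4$, and define
\[
F=f_4-\frac{\kappa_0}6f_3^2+\frac{\kappa_1}{12}f_3^4,\qquad \kappa=\kappa_0-\kappa_1x .
\]
Note that $4\le\kappa\le\kappa_0$. The function $F$ is bounded and does not depend on the choice of unit normal. The Ricci curvature is bounded below by the Gauss equation. The maximum principle of Omori \cite{o} and Yau \cite{y} therefore provides points $p_m$ with
\[
|\nabla F|(p_m)\to0,\qquad\limsup_{m\to\infty}\Delta F(p_m)\le0 .
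\]
The components $\lambda_i$, $h_{ijk}$ and $u_{ijkl}$ in principal frames at $p_m$ are bounded, by \eqref{eq:first} and \eqref{eq:unorm}. We pass to a subsequence along which they converge. \emph{In the rest of the paper all symbols denote the limits.} These satisfy the algebraic relations of Section 2.

The condition on the gradient reads
\begin{equation}\label{eq:grad}
\sum_i\lambda_i^3h_{iil}=\frac\kappa4f_3D_l\qquad(1\le l\le n).
\end{equation}
By \eqref{eq:lap} and the identity $8A+4B=5(A+2B)+3(A-2B)$, the condition on the Laplacian reads
\begin{equation}\label{eq:DF}
\begin{aligned}
0\ge{}&5(A+2B)+3\Bigl(A-2B-\frac tn\Bigr)-\frac tn-4tf+(\kappa-4)tx\\
&-2\kappa f_3C-3(\kappa_0-3\kappa_1x)\sum_lD_l^2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:u}
Let $\alpha>0$ and $\lambda_0=\dfrac{\alpha(\kappa-4)f_3}{(3+\alpha)(n+4)}$. Then
\begin{align*}
|u|^2\ge{}&\frac{3t^2}{2(n+4)}+\alpha\Bigl(f-2A+2f_3C+\frac{2t}n+\frac{4tf}{n+4}\Bigr)
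-\frac{\alpha^2}6\Bigl(f+\frac{4n}{n+4}|ha|^2\Bigr)\\
&+\frac{(n+4)(3+\alpha)^2}{4(n+1)t}\sum_l(\lambda_l-\lambda_0)^2D_l^2 .
\end{align*}
\end{lemma}

\begin{proof}
For a vector $v$ put
\[
H=\Sym(h\otimes a),\qquad V=\Sym(\nabla h\otimes v),\qquad w=u-\alpha H+V .
\]
From \eqref{eq:first}, \eqref{eq:utr}, \eqref{eq:uh} and \eqref{eq:sym} we obtain
\begin{align*}
\langle u,H\rangle&=\frac f2-A+f_3C+\frac tn,&
|H|^2&=\frac16\bigl(f+4|ha|^2\bigr),\\
\langle u,V\rangle&=-\frac32\sum_l\lambda_lD_lv_l,&
\langle H,V\rangle&=\frac12\sum_l\lambda_lD_lv_l,\\
|V|^2&=\frac14\bigl(t|v|^2+3|\nabla_vh|^2\bigr),&
\tr w&=-\frac t2h-\frac{2\alpha}3ha+\frac12\nabla_vh .
\end{align*}
Each of the three terms of $\tr w$ is trace-free. We have $\langle h,ha\rangle=f$ and $\langle h,\nabla_vh\rangle=0$. By \eqref{eq:grad},
\[
\langle ha,\nabla_vh\rangle=\sum_{i,l}(\lambda_i^3-f_3\lambda_i^2)h_{iil}v_l=\frac{\kappa-4}4f_3\sum_lD_lv_l .
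\]
Consequently
\[
|\tr w|^2=\frac{t^2}4+\frac{2\alpha}3tf+\frac{4\alpha^2}9|ha|^2+\frac14|\nabla_vh|^2-\frac{\alpha(\kappa-4)}6f_3\sum_lD_lv_l .
\]
Now expand the inequality $|w|^2\ge\frac6{n+4}|\tr w|^2$ of Lemma \ref{lem:trace} and solve for $|u|^2$. The terms without $v$ give the first line of the assertion. The terms with $v$ are
\[
(3+\alpha)\sum_l(\lambda_l-\lambda_0)D_lv_l-\frac t4|v|^2-\frac{3(n+2)}{4(n+4)}|\nabla_vh|^2 .
\]
By \eqref{eq:op}, this is at least
\[
(3+\alpha)\sum_l(\lambda_l-\lambda_0)D_lv_l-\frac{(n+1)t}{n+4}|v|^2 .
\]
Maximizing over $v$ completes the proof.
\end{proof}

Let $0<\tau<1$ and $0<\theta\le\frac32$. Define the constants
\[
k=\frac{\theta^2}{2(3-\theta)},\qquad c_2=\frac{4nk}{n+4},\qquad
\zeta=\frac{513(n+2)(n+4)}{160\,n(n+1)(3-\theta)\tau},
\]
and the following functions of $x$, in which $\kappa=\kappa_0-\kappa_1x$:
\begin{align*}
K(x)&=3(\kappa_0-3\kappa_1x)+\zeta+\frac{57k(\kappa_0-4)^2}{2(n+1)(n+4)\tau}\,x,\\
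L(x)&=\frac{n\tau}{n+2}\max\Bigl\{\frac{K(x)^2}{16(5-\theta)}-\zeta,\ 0\Bigr\},\\
c_0(x)&=\Bigl(1-\frac\theta3\Bigr)\Bigl(\tau-2\tau^2-\frac{6\tau^2}{n(n+4)}\Bigr)+\frac{(\theta-1)\tau}n
+\tau x\Bigl(\kappa-4-\frac{(\kappa-\theta)^2}{3(5-\theta)}\Bigr),\\
b(x)&=\frac{3+\theta}2-4\tau+\frac{4\theta\tau}{n+4}-k-L(x).
\end{align*}

\begin{theorem}\label{thm:est}
If $0<t\le\tau$, then for every $\theta\in(0,\frac32]$ the limiting quantities satisfy
\begin{equation}\label{eq:main}
c_0(x)+b(x)f-c_2|ha|^2\le0 .
\end{equation}
\end{theorem}

\begin{proof}
Put
\[
\omega=1-\frac\theta3,\qquad \alpha=\frac\theta\omega,\qquad \rho=5-\theta,\qquad
E(t)=t-2t^2-\frac{6t^2}{n(n+4)} .
\]
Then $\omega(3+\alpha)=3$, $\omega\alpha^2/6=k$ and $\lambda_0=\frac{\theta(\kappa-4)f_3}{3(n+4)}$. Insert \eqref{eq:unorm} into Lemma \ref{lem:u}, write
\[
2A=\Bigl(A-2B-\frac tn\Bigr)+(A+2B)+\frac tn,
\]
and multiply by $\omega$. The result is
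\begin{equation}\label{eq:A2B}
\begin{aligned}
3\Bigl(A-2B-\frac tn\Bigr)\ge{}&\omega E(t)+\Pi+\theta\Bigl(\frac tn-(A+2B)+2f_3C+\frac{4tf}{n+4}\Bigr)\\
&+\frac{9(n+4)}{4\omega(n+1)t}\sum_l(\lambda_l-\lambda_0)^2D_l^2,
\end{aligned}
\end{equation}
where
\[
\Pi=\Bigl(\frac{3+\theta}2-k\Bigr)f-c_2|ha|^2 .
\]
Since $|ha|^2\le f/2$ and $c_2<4k$, we have $\Pi\ge(\frac{3+\theta}2-3k)f$. This is nonnegative because $\theta\le\frac32$.

Substitute \eqref{eq:A2B} into \eqref{eq:DF}. The coefficient of $A+2B$ becomes $\rho>0$. Apply \eqref{eq:W}, and then
\[
\frac{3\rho}tC^2-2(\kappa-\theta)f_3C\ge-\frac{(\kappa-\theta)^2}{3\rho}\,tx .
\]
We arrive at
\begin{equation}\label{eq:mid}
\begin{aligned}
0\ge{}&\omega E(t)+\frac{(\theta-1)t}n+tx\Bigl(\kappa-4-\frac{(\kappa-\theta)^2}{3\rho}\Bigr)\\
&+\Bigl(\frac{4\theta}{n+4}-4\Bigr)tf+\Pi+\sum_lG_lD_l^2,
\end{aligned}
\end{equation}
with
\[
G_l=\frac{4\rho}{z_l}+\frac{9(n+4)}{4\omega(n+1)t}(\lambda_l-\lambda_0)^2-3(\kappa_0-3\kappa_1x).
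\]

To estimate $G_l$, first replace $t$ by $\tau$, which can only decrease it. Then use
\[
(\lambda_l-\lambda_0)^2\ge\frac{19}{20}\lambda_l^2-19\lambda_0^2,\qquad
\lambda_l^2=\frac{n+2}{2n}(z_l-1),\qquad
\lambda_0^2\le\frac{\theta^2(\kappa_0-4)^2x}{9(n+4)^2}.
\]
This gives $G_l\ge4\rho/z_l+\zeta z_l-K$. Since $4\rho/z_l+K^2z_l/(16\rho)\ge K$, it follows that
\[
G_l\ge-\Bigl(\frac{K^2}{16\rho}-\zeta\Bigr)z_l\ge-\frac{(n+2)L}{n\tau}\,z_l .
\]
By \eqref{eq:mass}, therefore, $\sum_lG_lD_l^2\ge-(t/\tau)Lf$.

Finally multiply \eqref{eq:mid} by $\tau/t\ge1$. The function $E(t)/t$ is decreasing and $\Pi\ge0$, so $(\tau/t)E(t)\ge E(\tau)$ and $(\tau/t)\Pi\ge\Pi$. This proves \eqref{eq:main}.
\end{proof}

The constants $\kappa_0,\kappa_1$ must be fixed before the maximum principle is applied, but $\theta$ may be chosen afterwards, depending on $x$. The next lemma reduces the use of \eqref{eq:main} to finitely many values of $x$.

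\begin{lemma}\label{lem:concave}
Suppose that $\kappa_0\le6$. On $0\le x\le1$ the function $L$ is convex, and $c_0$ and $b$ are concave.
\end{lemma}

\begin{proof}
Since $K$ is affine in $x$, the function $L$ is convex, and so $b$ is concave. Let $\psi(\kappa)=\kappa-4-(\kappa-\theta)^2/(3(5-\theta))$. Then $\psi''<0$, and $\psi'>0$ because $2\kappa+\theta<15$. Hence $c_0''=\tau(-2\kappa_1\psi'+\kappa_1^2x\psi'')\le0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We argue by contradiction in both cases. All parameters below are rational, and each entry of the tables is obtained by substituting them into the formulas preceding Theorem \ref{thm:est}. The entries for $c_0,c_1,c_2$ are lower bounds for the exact values.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that $n=4$ and $4<S\le\frac{36}5$. Then $0<t\le\tau:=\frac49$. Take
\[
\kappa_0=\frac{49}{10},\qquad\kappa_1=\frac3{10}.
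\]
By \eqref{eq:region}, $0\le x\le\frac13$ and $0\le f\le\bar f(x):=\frac14-\frac34x$. Theorem \ref{thm:est} and the bound $|ha|^2\le f/4$ give
\begin{equation}\label{eq:four}
c_0(x)+c_1(x)f\le0,\qquad\text{where } c_1=b-\frac{c_2}4 .
\end{equation}
We use two values of $\theta$, each on an interval $[x_-,x_+]$.
\[
\begin{array}{cc|cc|cc}
\toprule
\theta&[x_-,x_+]&c_0(x_-)&c_1(x_-)&c_0(x_+)&c_1(x_+)\\
\midrule
1.2&[0,\ 0.18]&0.0296&-0.044&0.0040&-0.012\\
1.4&[0.18,\ 1/3]&0.0307&-0.241&0.0109&-0.186\\
\bottomrule
\end{array}
\]
At these four endpoints $c_0>0$, and $c_0+c_1\bar f$ is at least $0.018$, $0.002$, $0.002$ and $0.010$, respectively.

For both values of $\theta$ the function $K$ is positive on $[0,\frac13]$ and has slope less than $-1.9$. Thus $L$ and $\bar f$ are nonnegative, nonincreasing and convex there, and so their product is convex. Since $c_1+L$ is constant, Lemma \ref{lem:concave} shows that both $c_0$ and $c_0+c_1\bar f$ are concave. They are therefore positive on all of $[x_-,x_+]$.

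The left side of \eqref{eq:four} is affine in $f$, so it is positive for $x\in[x_-,x_+]$ and $0\le f\le\bar f(x)$. The two intervals cover $[0,\frac13]$. This contradicts \eqref{eq:four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that $5\le n\le9$ and $n<S\le\frac32n+1$. Then $0<t\le\tau:=\frac{n+2}{3n+2}$. Take
\[
\kappa_0=\frac{51}{10},\qquad\kappa_1=\frac25 .
\]
Theorem \ref{thm:est} and the second bound of Lemma \ref{lem:ha} give
\begin{equation}\label{eq:five}
c_0(x)+c_1(x)f+c_2f^2\le0,\qquad\text{where } c_1(x)=b(x)-c_2\Bigl(1-\frac2n-x\Bigr).
\end{equation}
In each dimension we use three values of $\theta$.
\[
\begin{array}{ccc|c|cc|cc}
\toprule
n&\theta&[x_-,x_+]&c_2&c_0(x_-)&c_1(x_-)&c_0(x_+)&c_1(x_+)\\
\midrule
5&0.9&[0,\ 0.12]&0.428&0.0268&-0.082&0.0095&0.050\\
 &1.25&[0.12,\ 0.35]&0.992&0.0382&-0.362&0.0118&0.012\\
 &1.5&[0.35,\ 0.45]&1.666&0.0402&-0.458&0.0302&-0.227\\
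\midrule
6&0.9&[0,\ 0.2]&0.462&0.0381&-0.157&0.0093&0.073\\
 &1.25&[0.2,\ 0.42]&1.071&0.0345&-0.346&0.0081&0.014\\
 &1.5&[0.42,\ 0.54]&1.800&0.0334&-0.429&0.0206&-0.129\\
\midrule
7&0.9&[0,\ 0.25]&0.490&0.0455&-0.218&0.0097&0.077\\
 &1.25&[0.25,\ 0.47]&1.136&0.0321&-0.352&0.0051&0.013\\
 &1.5&[0.47,\ 0.6]&1.909&0.0283&-0.411&0.0139&-0.071\\
\midrule
8&0.9&[0,\ 0.3]&0.514&0.0508&-0.269&0.0077&0.092\\
 &1.25&[0.3,\ 0.5]&1.190&0.0287&-0.337&0.0037&0.002\\
 &1.5&[0.5,\ 0.65]&2.000&0.0251&-0.422&0.0081&-0.047\\
\midrule
9&0.9&[0,\ 1/3]&0.534&0.0547&-0.313&0.0069&0.096\\
 &1.25&[1/3,\ 0.53]&1.236&0.0266&-0.337&0.0016&0\\
 &1.5&[0.53,\ 0.69]&2.076&0.0219&-0.415&0.0034&-0.025\\
\bottomrule
\end{array}
\]
At every endpoint the listed numbers satisfy $c_0>0$, and either $c_1\ge0$ or $c_1^2<4c_0c_2$. The closest case of the last inequality is $n=9$, $\theta=1.5$, $x=0.53$, where
\[
0.415^2<0.173<0.181<4\cdot0.0219\cdot2.076 .
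\]
Hence the left side of \eqref{eq:five} is positive for all $f\ge0$ at $x=x_-$ and at $x=x_+$. For fixed $f\ge0$ it is concave in $x$, by Lemma \ref{lem:concave}. It is therefore positive for all $x\in[x_-,x_+]$.

By \eqref{eq:region}, $x$ is at most $\frac9{20}$, $\frac8{15}$, $\frac{25}{42}$, $\frac9{14}$, $\frac{49}{72}$ for $n=5,6,7,8,9$, respectively. So in each dimension the three intervals cover all possible values of $x$. This contradicts \eqref{eq:five}, and the theorem is proved.
\end{proof}

\end{document}
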